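\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Distribution of small discriminants\\ of quartic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count integer polynomials of degree four with height at most $Q$ and nonzero
discriminant at most $X$ in absolute value. We show that their number is
$O(Q^{1/2}X^{3/4})$ for all $Q,X\ge1$. This matches the lower bound of
Beresnevich, Bernik and G\"otze and proves, in degree four, their conjecture
that this bound is sharp. For irreducible polynomials we obtain an asymptotic
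formula which holds as soon as $X\to\infty$, however slowly $X$ grows with $Q$.
\end{abstract}

\section{Introduction and main results}

\subsection{Basic definitions}

For a polynomial $f(x)=a_nx^n+\dots+a_0$ of degree $n$ with roots
$\alpha_1,\dots,\alpha_n$, the \emph{height} and the \emph{discriminant} are
\[
H(f)=\max_i|a_i|,\qquad D(f)=a_n^{2n-2}\prod_{i<j}(\alpha_i-\alpha_j)^2 .
\]
We identify $f$ with the binary form $y^nf(x/y)$ and with its vector of
coefficients. Since $D$ is a polynomial in the $a_i$, it is also defined for
forms with $a_n=0$. \emph{Irreducible} means irreducible over $\Q$. An integer
form is \emph{primitive} if its coefficients are coprime. Put
\[
N_n(Q,X)=\#\{f\in\Z[x]:\ \deg f=n,\ H(f)\le Q,\ 0<|D(f)|\le X\},
\]
and let $N_n^{*}(Q,X)$ count the irreducible polynomials in this set.

Lebesgue measure is written $\mes$. The constants implied by $O$, $\ll$ and
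$\asymp$ are absolute, with two exceptions: they may depend on an arbitrarily
small $\varepsilon>0$ where it occurs, and on $n$ in statements about general
degree.

\subsection{Background}

The discriminant measures how close the roots of a polynomial are, and counts
of small discriminants have been used in Diophantine approximation since
Davenport's note \cite{Dav61}, which served to settle the cubic case of
Mahler's conjecture. The first lower bound for $N_n$ in arbitrary degree is due
to Bernik, G\"otze and Kukso \cite{BGK}. Beresnevich, Bernik and G\"otze posed
the problem of estimating $N_n(Q,Q^{2n-2-2v})$ for all $0\le v\le n-1$
\cite[Problem 1]{BBG}, and proved the following.

\begin{theorem}[\cite{BBG}]\label{thm-bbg}
For $n\ge2$ there is $c_n>0$ such that, for large $Q$ and $0\le v\le n-1$,
\[
N_n(Q,c_nQ^{2n-2-2v})\gg Q^{\,n+1-\frac{n+2}{n}v}.
\]
\end{theorem}

They conjectured that this is best possible, perhaps up to an arbitrarily small
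change of the exponent, and confirmed it for $n=2$, $0<v<1$. Asymptotic formulas
were found by G\"otze, Kaliada and Korolev \cite{GKK} for $n=2$, $v<1/2$, and
by Kaliada, G\"otze and Kukso \cite{KGK} for $n=3$, $v<3/5$. Badziahin
\cite{Bad} settled the cubic case of the conjecture by proving
\[
N_3(Q,X)\ll Q^{2/3+\varepsilon}X^{5/6}.
\]
In higher degrees there are results under restrictions on $v$ or on the
position of the roots; see \cite{BK} for quartics and \cite{BBuG,Kal} for
general $n$. To our knowledge, the conjecture was open for every $n\ge4$.

\subsection{Main results}

Our first theorem proves the conjecture for $n=4$, with no loss in the
exponent.

\begin{theorem}\label{thm-upper}
For all $Q,X\ge1$,
\[
N_4(Q,X)\ll Q^{1/2}X^{3/4}.
\]
\end{theorem}

The second compares the number of irreducible quartics with the volume
\[
W(Q,X)=\mes\{f\in\R^5:\ H(f)\le Q,\ |D(f)|\le X\}.
\]

\begin{theorem}\label{thm-asymp}
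There is an absolute constant $\delta>0$ such that for all $Q,X\ge1$
\begin{equation}\label{eq-asymp}
N_4^*(Q,X)=W(Q,X)+O\bigl(Q^{1/2}X^{3/4-\delta}\bigr).
\end{equation}
Moreover, $W(Q,X)\sim\kappa\,Q^{1/2}X^{3/4}$ as $X/Q^6\to0$, where
\begin{equation}\label{eq-kappa}
\kappa=64\left(\frac{2+\ln(3/2)}{\sqrt6}-\frac14\right)\kappa_0
\end{equation}
and $\kappa_0=\mes\{(z_2,z_1,z_0)\in\R^3:|D(x^4+z_2x^2+z_1x+z_0)|\le1\}$ is
finite and positive.
\end{theorem}

{\sc Remark 1.} The relative error in \eqref{eq-asymp} does not grow with $Q$.
Some growth of $X$ is needed for an asymptotic formula, since no irreducible
quartic has $|D|<117$. The proof gives $\delta=1/12000$, which we have not tried
to improve.

{\sc Remark 2.} For reducible polynomials we prove only the upper bound. The
conjecture remains open for $n\ge5$.

\begin{corollary}
For every fixed $0<v<3$, as $Q\to\infty$,
\[
N_4(Q,Q^{6-2v})\asymp Q^{5-3v/2},\qquad
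N_4^*(Q,Q^{6-2v})\sim\kappa\,Q^{5-3v/2}.
\]
\end{corollary}

\subsection{Counting results for classes of forms}

As in the cubic case \cite{Dav61,Bad}, we sort polynomials into classes under
$\mathrm{SL}_2(\Z)$. For one fixed class, the asymptotic number of forms of
bounded norm is due to Duke, Rudnick and Sarnak \cite{DRS}. Classes of cubic
forms with bounded discriminant were counted by Davenport \cite{Dav51}.

A quartic form has two invariants $I$ and $J$, and both can be large while
$27D=4I^3-J^2$ is small. Bhargava and Shankar \cite{BS} counted classes ordered
by the size of $I$ and $J$. Ordering by $D$ meets the same difficulty as
counting elliptic curves by discriminant, namely the integer points near the
cuspidal cubic. These points were studied by Elkies \cite{Elk}, Young
\cite{You}, and Chan and Koymans \cite{CK}.

We have to count such points with multiplicity equal to the number of classes
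above them. The bound we need is Theorem~\ref{thm-classes} below. For
irreducible forms it comes from counting the forms themselves near the cone of
squares of quadratic forms. We combine a determinant argument, of the kind used
in \cite{BP,Elk}, with a lattice point estimate in a quartic field. No lower
bound of Hall or $abc$ type is used. The averaging over $\mathrm{SL}_2(\R)$ in
the proof of Theorem~\ref{thm-asymp} is adapted from \cite{Bha,BS}.

\subsection{Outline of the paper}

Section~\ref{sec-lemmas} lists the results we quote and proves four lemmas.
Section~\ref{sec-classes} bounds the number of classes with invariants and
discriminant of given sizes. Section~\ref{sec-proofs} deduces
Theorems~\ref{thm-upper} and~\ref{thm-asymp}.

\section{Preliminary lemmas}\label{sec-lemmas}

Let $V_n$ be the space of real binary forms of degree $n$, and $L_n$ the lattice
of integer forms. The group $G=\mathrm{SL}_2(\R)$ acts by $(fg)(u)=f(gu)$. The
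action preserves volume, and $H(fg)\ll\|g\|^4H(f)$ on $V_4$, where
$\|g\|=\|g^{-1}\|$ is the operator norm. A \emph{class} is an orbit of
$\Gamma=\mathrm{SL}_2(\Z)$ on integer forms. The invariants of $f\in V_4$ are
\begin{align*}
I&=12a_4a_0-3a_3a_1+a_2^2,\\
J&=72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_3^2a_0-2a_2^3,
\end{align*}
and $27D=4I^3-J^2$. Put $h(f)=\max(|I|^{1/2},|J|^{1/3})$, so that
$|D(f)|\le\frac5{27}h(f)^6$.

Let $U=\{g\in G:\|g\|\le2\}$, and let $\nu$ be the Haar measure on $G$ with
$\nu(U)=1$. Write
$n_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and
$d_t=\left(\begin{smallmatrix}t&0\\0&1/t\end{smallmatrix}\right)$, and let
$k,k'$ denote rotations. Up to constant factors, $d\nu$ equals
$(t-t^{-3})\,dt\,dk\,dk'$ in the coordinates $g=kd_tk'$ with $t\ge1$, and
$t^{-3}dx\,dt\,dk$ in the coordinates $g=n_xd_tk$. We have $G=\Gamma\cF$ for the
Siegel set
\[
\cF=\{n_xd_tk:\ |x|\le1/2,\ t>1/2\}.
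\]

\begin{lemma}[\cite{DavL,BW}]\label{lm-dav}
Fix a semialgebraic family of subsets of $\R^5$. If a member $E$ lies in
$[-P,P]^5$, where $P\ge1$, then $\#(E\cap\Z^5)=\mes E+O(P^4)$, with a constant
depending only on the family.
\end{lemma}

\begin{lemma}\label{lm-known}
The following bounds hold for all $P,Z\ge1$.
\begin{itemize}
\item[(a)] {\rm\cite{Kuba}} There are $O(P^4)$ reducible forms in $L_4$ of
height at most $P$.
\item[(b)] {\rm\cite{Bai,Bha,CDO,Wong}} There are $O(Z)$ quartic fields $K$ with
discriminant $|D_K|\le Z$.
\item[(c)] {\rm\cite{BEG}} Given a quartic field $K$ and an integer $m\ge1$, the
irreducible $f\in L_4$ with a root in $K$ and $D(f)=m^2D_K$ fall into
$O(m^{1/6+\varepsilon})$ classes, uniformly in $K$.
\item[(d)] {\rm\cite{Dav51}} The irreducible $C\in L_3$ with $|D(C)|\le Z$ fall
into $O(Z)$ classes.
\item[(e)] {\rm\cite{BoS}} For irreducible $C\in L_3$ and $m\ge1$, the equation
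$|C(x,y)|=m$ has $O(m^\varepsilon)$ solutions in coprime integers, uniformly
in $C$.
\item[(f)] {\rm\cite[Theorem 1.1]{You}} There are
$O(PZ^{-1/2}+Z^{1/2+\varepsilon})$ integer pairs $(u,w)$ with $Z\le u<2Z$ and
$0<|u^3-w^2|\le P$.
\item[(g)] {\rm\cite[Proposition 3.4]{ELMV}} Let $\phi\in L_2$ be
nondegenerate, and let $e^2$ be the largest square dividing its coefficients.
The pairs $q_1,q_2\in L_2$ with $D(uq_1+wq_2)=\phi(u,w)$ identically fall into
$O(eH(\phi)^\varepsilon)$ orbits of $\Gamma$.
\end{itemize}
\end{lemma}

In \cite{ELMV}, part (g) is stated for the integral special orthogonal group of
the ternary form $D$. The image of $\Gamma$ has finite index in that group.

We use the set of normal forms
\[
\cS=\{ax^4+bx^2y^2+cy^4\in V_4:\ |a|=|c|\}.
\]

\begin{lemma}\label{lm-normal}
If $f\in V_4$ and $D(f)\ne0$, then the set $\{g\in G:fg\in\cS\}$ is nonempty and
has $O(1)$ elements. If $s\in\cS$, $D=D(s)\ne0$ and $h=h(s)$, then
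$H(s)\asymp h$ and
\[
s=\lambda q^2+r,\qquad |\lambda|\asymp h,\qquad H(r)\ll|D|^{1/2}h^{-2},
\]
where $q$ is one of $xy$, $x^2+y^2$, $x^2-y^2$.
\end{lemma}

\begin{proof}
We can write $f=q_1q_2$ with real quadratic forms whose pencil contains a
definite form. This is clear if $f$ has a nonreal root. Otherwise, move two
adjacent roots to $0$ and $\infty$. Then $q_1=xy$, and the outer coefficients of
$q_2$ have the same sign. Diagonalizing the pencil gives $ax^4+bx^2y^2+cy^4$
with $ac\ne0$, and a suitable $d_t$ makes $|a|=|c|$.

On $\cS$ we have
\[
I=b^2+12ac,\qquad J=6bI-8b^3,\qquad D=16ac(b^2-4ac)^2 .
\]
Thus $I$ and $J$ leave $O(1)$ choices for $s$. The stabilizer of $s$ permutes
four distinct roots, so it has order at most $48$. This proves the first claim.
Since $I$ and $J$ have no common zero on $\cS\setminus\{0\}$, compactness gives
$H(s)\asymp h$.

If $|a|\le|b|/4$, then $|D|^{1/2}\gg|a|h^2$, and we take $\lambda q^2=bx^2y^2$.
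Otherwise $|a|\asymp h$. If $c=-a$, then $|D|\gg h^6$, and we may take
$\lambda q^2=ax^2y^2$. If $c=a$, then $|D|^{1/2}=4|a|\,|b-2a|\,|b+2a|$, and one
of the last two factors is at least $2|a|$. The other is then
$O(|D|^{1/2}h^{-2})$, and we take $\lambda q^2=a(x^2\pm y^2)^2$.
\end{proof}

For $D(f)\ne0$ define the $G$-invariant weight
\[
A(f)=h(f)^{-1/2}\ln\frac{h(f)^6}{|D(f)|}\ \ll\ |D(f)|^{-1/12}.
\]

\begin{lemma}\label{lm-orbit}
Let $s\in\cS$, $D=D(s)\ne0$, $h=h(s)$ and $Q,R>0$. Then
\begin{align}
\nu\{g:H(sg)\le Q\}&\ll Q^{1/2}A(s),\label{eq-orb}\\
\nu\{g:H(sg)\le Q,\ \|g\|\ge R\}&\ll Qh^2|D|^{-1/2}R^{-2}.\label{eq-tail}
\end{align}
The same bounds hold for the number of points of any coset $g_0\Gamma$ in these
sets. In particular, every $f\in V_4$ with $D(f)\neq0$ satisfies
\begin{equation}\label{eq-class}
\#\{\gamma\in\Gamma:H(f\gamma)\le Q\}\ll Q^{1/2}A(f).
\end{equation}
\end{lemma}

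\begin{proof}
Write $s=M\ell_1\ell_2\ell_3\ell_4$ with complex linear forms of Euclidean norm
$1$ and $M\asymp h$. Put $\eta=|D|^{1/2}h^{-3}$. The numbers
$|\det(\ell_i,\ell_j)|$, $i<j$, are at most $1$, and their product is
$|D|^{1/2}M^{-3}$. Hence, for $u=u_\theta=(\cos\theta,\sin\theta)$,
\[
|\ell_i(u)|+|\ell_j(u)|\ge|\det(\ell_i,\ell_j)|\gg\eta\qquad(i\ne j).
\]
A triple root forces $I=J=0$, so no nonzero form in $\cS$ has one. By
compactness, the two largest of the four numbers $|\ell_i(u)|$ are $\gg1$.
Taking the real or imaginary part of $\ell_i$, we find $\theta_i\in\R$ with
$|\ell_i(u_\theta)|\gg|\sin(\theta-\theta_i)|$. Therefore
\[
|s(u_\theta)|\gg h\,z(z+\eta),\qquad z=\min_i|\sin(\theta-\theta_i)|.
\]
It follows that
\[
\int_0^{2\pi}|s(u_\theta)|^{-1/2}d\theta\ll A(s),\qquad
\mes\{\theta\in[0,2\pi]:|s(u_\theta)|\le\rho\}\ll\frac{\rho}{h\eta}.
\]
If $g=kd_tk'$, where $k$ is the rotation by $\theta$, then $\|g\|=t$ and
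$H(sg)\gg t^4|s(u_\theta)|$. So we have to integrate $t\,dt\,d\theta$ over the
region $t^4|s(u_\theta)|\ll Q$. Integrating first in $t$ gives \eqref{eq-orb}.
Integrating first in $\theta$, and then over $t\ge R$, gives \eqref{eq-tail}.

Choose a neighbourhood $U_0\subset U$ of the identity whose translates
$\gamma U_0$ are disjoint. If $g_0\gamma$ lies in one of the two sets, then
$g_0\gamma U_0$ lies in the same set with $O(Q)$ and $R/2$ in place of $Q$ and
$R$. This gives the bounds for cosets. Writing $f=sg_0$ gives \eqref{eq-class}.
\end{proof}

The next lemma limits the number of forms that are small at all the roots of a
given irreducible form.

\begin{lemma}\label{lm-field}
Let $f_0\in L_4$ be irreducible, with discriminant $D$, and write
$f_0(u)=\prod_{i=1}^4\det(u,p_i)$ with $p_i\in\C^2$. For $B>0$, the number of
distinct vectors $(f(p_1),\dots,f(p_4))$ with $f\in L_4$ and
$\max_i|f(p_i)|\le B$ is
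\[
\ll 1+B^2+B^3|D|^{-3/16}+B^4|D|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $p_i=\beta_i(\alpha_i,1)$. The $\alpha_i$ are the conjugates of
$\alpha=\alpha_1$, the product $\prod\beta_i$ is the leading coefficient of
$f_0$, and $D=\prod_{i<j}\det(p_i,p_j)^2$.

Let $E_1,\dots,E_4\in L_m$ with $m\ge3$. As a polynomial in the coordinates of
the $p_i$, the determinant $\det(E_j(p_i))$ is divisible over $\Z$ by
$\prod_{i<j}\det(p_i,p_j)$. The quotient equals $(\prod\beta_i)^{m-3}$ times a
symmetric integer polynomial of degree at most $m-3$ in each $\alpha_i$. Its
value is therefore an integer. Consequently,
\begin{equation}\label{eq-det}
|\det(E_j(p_i))|\ge|D|^{1/2}
\end{equation}
whenever the numbers $E_j(\alpha,1)$ are linearly independent over $\Q$.

The vectors $(f(p_i))_i$ with $f\in L_4$ form a group of rank $4$. For a nonzero
vector, $|\prod f(p_i)|=|\Res(f_0,f)|\ge1$. So this group is a lattice in its
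real span, and its successive minima for the maximum norm satisfy
$1\le\lambda_1\le\dots\le\lambda_4$. The number to be estimated is
\[
\ll\prod_{i=1}^4\max(1,B/\lambda_i)
\ll1+B^2+\frac{B^3}{\lambda_1\lambda_2\lambda_3}
+\frac{B^4}{\lambda_1\lambda_2\lambda_3\lambda_4}.
\]
Let $f_1,\dots,f_4$ give independent vectors attaining the minima, and put
$w_j=f_j(\alpha,1)$. By \eqref{eq-det},
$\lambda_1\lambda_2\lambda_3\lambda_4\gg|D|^{1/2}$.

Let $T$ be the $\Q$-span of $w_1,w_2,w_3$. If $w_2T\subset w_1T$, then $T$ is a
vector space over $\Q(w_2/w_1)$, a field of degree $2$ or $4$. This is
impossible because $\dim T=3$. Hence $w_1^2,\,w_1w_2,\,w_1w_3,\,w_2w_j$ are
independent for some $j\le3$. Applying \eqref{eq-det} to the corresponding forms
of degree $8$, we get
\[
|D|^{1/2}\ll\lambda_1^4\lambda_2^2\lambda_3^2
\le(\lambda_1\lambda_2\lambda_3)^{8/3}.
\]
Thus $\lambda_1\lambda_2\lambda_3\gg|D|^{3/16}$, as required.
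\end{proof}

\begin{lemma}\label{lm-conic}
Let $P$ be a real polynomial in two variables of degree at most $2$, with
largest coefficient $1$ in absolute value. Cut $[0,1]^2$ into equal squares of
side $\rho$. For fixed $c>0$, the set $E=\{z\in[0,1]^2:|P(z)|\le c\rho^2\}$
meets $O_c(1/\rho)$ of the squares.
\end{lemma}

\begin{proof}
We may assume that $c\rho^2<1$. Take $z_0\in[0,1]^2$ with $|P(z_0)|\gg1$. By
Lagrange interpolation at three points, $E$ meets each ray from $z_0$ in a set
of length $O_c(\rho)$. Hence $\mes E\ll_c\rho$, and $O_c(1/\rho)$ squares lie
inside $E$. Any other square meeting $E$ meets one of the curves
$P=\pm c\rho^2$. Each of these curves has $O(1)$ connected components, contains
at most two lines of the grid, and meets every other line of the grid at most
twice. So it meets $O(1/\rho)$ squares.
\end{proof}

\section{Towards Theorem \ref{thm-upper}: counting classes}\label{sec-classes}

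We say that $f\in V_4$ has \emph{type} $(h,Y)$ if
\[
h\le h(f)<2h,\qquad Y\le|D(f)|<2Y.
\]
Put $\omega=Y/h^6$. Only types with $\omega<12$ occur, and we consider only
these. Let $M(h,Y)$ be the number of classes of type $(h,Y)$. This section
proves the following estimate.

\begin{theorem}\label{thm-classes}
For $h,Y\ge1$ we have $M(h,Y)\ll h^{1/2}Y^{3/4}\omega^{1/144}$.
\end{theorem}

\subsection{Forms near a square}

Fix a compact set $\Omega\subset G$; the two sets used below are absolute. Let
$\mathcal{T}(h,Y)$ be the set of forms of type $(h,Y)$ in $\cS\Omega$. By
Lemma~\ref{lm-normal}, each $F\in\mathcal{T}(h,Y)$ has $H(F)\asymp h$ and can be
written as
\begin{equation}\label{eq-square}
F=\lambda q^2+r,\qquad|\lambda|\asymp h,\qquad H(r)\ll h\omega^{1/2}.
\end{equation}
Here we scale $q\in V_2$ so that one coefficient is $1$ and the other two lie in
$[-1,1]$. Thus $q$ lies on one of three faces of a cube. Fix one such
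representation for each $F$.

For a power of two $\tau\le1$, cut the three faces into $O(\tau^{-2})$ squares
of side $\tau$, called \emph{$\tau$-cells}. We say that $F$ \emph{belongs} to
the cell containing $q$.

\begin{lemma}\label{lm-cell}
If $\tau\gg\omega^{1/4}$, the forms belonging to one $\tau$-cell lie in a
symmetric convex body of volume $O(h^5\tau^6)$. In particular,
$\mes\mathcal{T}(h,Y)\ll Y/h$.
\end{lemma}

\begin{proof}
If $q_0$ is a corner of the cell, then
$F=\lambda q_0^2+2\lambda q_0(q-q_0)+O(h\tau^2)$. Take an orthonormal basis of
$V_4$ whose first vector is proportional to $q_0^2$ and whose first three
vectors span $q_0V_2$. The coordinates of $F$ in this basis are
$O(h)$, $O(h\tau)$, $O(h\tau)$, $O(h\tau^2)$, $O(h\tau^2)$. For the last claim,
take $\tau\asymp\omega^{1/4}$ and sum over the cells.
\end{proof}

\begin{lemma}\label{lm-count}
Let $h>1/2$ and $Y>0$. Uniformly in $g\in G$, the number of primitive
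irreducible $f\in L_4$ with $fg\in\mathcal{T}(h,Y)$ is
$O(h^5\omega^{19/24}+h^{11/6})$.
\end{lemma}

\begin{proof}
Call the forms $F=fg$ in question \emph{admissible}. They lie in the lattice
$L_4g$, which has covolume $1$. Choose a power of two $\sigma\le1$ with
\[
\sigma\asymp\max(\omega^{1/4},h^{-1}).
\]

\emph{Step 1: admissible forms belong to $O(h^{5/6}\sigma^{-1})$ of the
$\sigma$-cells.}
Let $\tau$ be the largest power of two not exceeding $ch^{-5/6}$, where $c>0$ is
a small constant. If $\sigma>\tau$, the trivial bound $O(\sigma^{-2})$ suffices.

Let $\sigma\le\tau$, and fix a $\tau$-cell. Its convex body from
Lemma~\ref{lm-cell} has volume $O(c^6)$. For small $c$ it cannot contain five
independent points of $L_4g$. So there is a linear functional $\varphi$ on
$V_4$, of norm $1$, which vanishes at all admissible forms belonging to this
cell. By \eqref{eq-square}, their quadratic forms satisfy
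$|\varphi(q^2)|\ll\sigma^2$.

The squares of the forms on a face span $V_4$. By compactness, the polynomial
$q\mapsto\varphi(q^2)$ in the two coordinates of the face has a coefficient
$\gg1$ in absolute value. After the cell is translated and rescaled to
$[0,1]^2$, it has a coefficient $\gg\tau^2$. By Lemma~\ref{lm-conic} with
$\rho=\sigma/\tau$, only $O(\tau/\sigma)$ of the $\sigma$-cells in our cell have
admissible forms. Summing over the $O(\tau^{-2})$ large cells proves the claim.

\emph{Step 2: the number of admissible forms in one $\sigma$-cell.}
Fix one of them, $F_0=f_0g=\lambda_0q_0^2+r_0$. Write
$F_0(u)=\prod\det(u,p_i')$ with vectors $p_i'\in\C^2$ of equal length, so that
$\|p_i'\|^4\asymp h$. Put $u_i=p_i'/\|p_i'\|$. From $F_0(u_i)=0$ and
\eqref{eq-square} we get $|q_0(u_i)|\ll\sigma$.

Any admissible $F=fg$ in the same cell therefore has $|q(u_i)|\ll\sigma$ and
$|F(u_i)|\ll h\sigma^2$. With $p_i=gp_i'$ we have $f_0(u)=\prod\det(u,p_i)$ and
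\[
|f(p_i)|=|F(p_i')|\ll h^2\sigma^2 .
\]
Two integer forms with the same values at the $p_i$ differ by $mf_0$, where
$m\in\Z$ because $f_0$ is primitive. If both give admissible forms, then
$H(mF_0)\ll h$, so $|m|\ll1$. Hence Lemma~\ref{lm-field}, with
$B\asymp h^2\sigma^2$, bounds the number of admissible forms in the cell.

\emph{Step 3: summation.}
If $\omega^{1/4}\le h^{-1}$, then $B\asymp1$. Each cell has $O(1)$ admissible
forms, and Step~1 gives the total $O(h^{11/6})$.

Otherwise $Y\asymp h^6\sigma^4$ and $h\sigma\gg1$. The number of admissible
forms in a cell is then
\[
\ll h^4\sigma^4+h^{39/8}\sigma^{21/4}+h^5\sigma^6 .
\]
Multiply the first term by the bound of Step~1, and the other two by
$\sigma^{-2}$. The total is
\[
\ll h^{29/6}\sigma^3+h^{39/8}\sigma^{13/4}+h^5\sigma^4
\ll h^5\sigma^{19/6}\asymp h^5\omega^{19/24}.\qedhere
\]
\end{proof}

\subsection{Irreducible classes}

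\begin{lemma}\label{lm-irr}
For $h,Y\ge1$, the number of irreducible classes of type $(h,Y)$ is
\[
\ll\min\bigl(Y,\ h^5\omega^{19/24}+h^{11/6}\bigr).
\]
\end{lemma}

\begin{proof}
The discriminant of an irreducible form is that of an order in the field $K$
generated by a root, so it equals $m^2D_K$ for an integer $m$. By
Lemma~\ref{lm-known}(b),(c), the number of classes is
$\ll\sum_m m^{1/6+\varepsilon}Ym^{-2}\ll Y$.

For the second bound, consider first primitive classes. By
Lemma~\ref{lm-normal} and $G=\Gamma\cF$, each class contains a form $f$ with
$fn_xd_tk=s\in\cS$, where $|x|\le1/2$ and $t>1/2$. Let $t_0\ge1$ be the power of
two with $t_0/2<t\le t_0$. For integers $0\le j<t_0^2$,
\[
fn_jd_{t_0}=s\,k^{-1}n_{(j-x)/t^2}\,d_{t_0/t}\in\cS\Omega
\]
with an absolute compact set $\Omega$. The $t_0^2$ forms $fn_j$ are distinct,
since $f$ has a finite stabilizer. Apply Lemma~\ref{lm-count} with $g=d_{t_0}$,
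divide by $t_0^2$, and sum over $t_0$. This proves the bound for primitive
classes.

A form of type $(h,Y)$ with content $m$ is $m$ times a primitive form of type
$(h/m,Y/m^6)$. Here $h/m>1/2$, and $\omega$ is unchanged. The sum of the
resulting bounds over $m$ converges.
\end{proof}

\subsection{Reducible classes}

A reducible form in $L_4$ is either a product of two integer quadratic forms, or
a primitive linear form times an irreducible integer cubic form.

\begin{lemma}\label{lm-22}
For $Y\ge1$, the products of two integer quadratic forms with $0<|D|<2Y$ fall
into $O(Y^{3/4+\varepsilon})$ classes.
\end{lemma}

\begin{proof}
Write $D(uq_1+wq_2)=D_1u^2+2D_{12}uw+D_2w^2$ and $m=(D_{12}^2-D_1D_2)/4$. Then
$m=\pm\Res(q_1,q_2)$ and $D(q_1q_2)=D_1D_2m^2$. So $1\le|m|\ll Y^{1/2}$ and
$|D_1D_2|\ll Y/m^2$.

Given $m$, there are $O(Y^{1/2}|m|^{-1}+|m|^{1/2})$ values of $D_{12}$, and then
$O(Y^\varepsilon)$ pairs $D_1,D_2$. In Lemma~\ref{lm-known}(g) we have
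$e\le|D_1D_2|^{1/4}\ll Y^{1/4}|m|^{-1/2}$. The number of classes is therefore
\[
\ll Y^{2\varepsilon}\sum_{1\le m\ll Y^{1/2}}
\bigl(Y^{3/4}m^{-3/2}+Y^{1/4}\bigr)\ll Y^{3/4+2\varepsilon}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm-13}
For $h,Y\ge1$, the number of classes of type $(h,Y)$ with an irreducible cubic
factor is $O(Y)$. It is also
\[
\ll Y^{4/5+\varepsilon}+
\begin{cases}
Y^{1/5}h^2+Y/h,& h\le Y^{1/3},\\
Y^{1/5+\varepsilon}(Y/h+h^{1+\varepsilon}),& h>Y^{1/3}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $f=\ell C$, and let $m$ be the value of $|C|$ at a primitive zero of $\ell$.
Then $D(f)=m^2D(C)$. By Lemma~\ref{lm-known}(d),(e), a given $m$ accounts for
$O(Ym^{\varepsilon-2})$ classes. This proves the bound $O(Y)$, and shows that
the values $m>Y^{1/5}$ contribute $O(Y^{4/5+\varepsilon})$. We may now assume
that $Y$ is large.

Each remaining class contains a form $y(ax^3+bx^2y+cxy^2+dy^3)$ with
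$1\le|a|\le Y^{1/5}$ and $0\le b<3|a|$. Its invariants are
\[
I=b^2-3ac,\qquad J=9abc-27a^2d-2b^3.
\]
We have $|4I^3-J^2|<54Y$ and $\max(|I|^3,J^2)\ge h^6$. Hence
\begin{equation}\label{eq-IJ}
|J|\ge h^3\quad\text{and}\quad I\ge h^2/2\qquad\text{if }108Y\le h^6.
\end{equation}
So for given $I$, the value $J$ lies in at most two intervals of length
$O(Y/h^3)$. This is also true if $108Y>h^6$, because $|J|<8h^3$.

Given $a$ and $b$, there are $O(1+h^2/|a|)$ choices for $c$, and then
$O(1+Yh^{-3}a^{-2})$ choices for $d$. Since $Y^{1/5}\ll h^2$, summing over $a$
and $b$ gives $O(Y^{1/5}h^2+Y/h)$.

If $h>Y^{1/3}$, then \eqref{eq-IJ} gives $I\asymp h^2$. Since
$(4I)^3-(4J)^2=432D$, Lemma~\ref{lm-known}(f) leaves $O(Y/h+h^{1+\varepsilon})$
pairs $(I,J)$. For each pair there are $O(Y^\varepsilon)$ values of $a$, because
$a^2\mid D$, and $O(Y^{1/5})$ values of $b$. These data determine $c$ and $d$.
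\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-classes}]
Since $\omega\ge h^{-6}$, we have $h^{-1/24}\le\omega^{1/144}$. So it suffices to
show that each contribution to $M(h,Y)$, divided by $h^{1/2}Y^{3/4}$, is
$O(\omega^{1/24}+h^{-1/24})$.

Lemmas \ref{lm-irr}--\ref{lm-13} give $M(h,Y)\ll Y$. If $Y\le h^{11/6}$, the
quotient is thus $\ll Y^{1/4}h^{-1/2}\le h^{-1/24}$.

Now let $h^{11/6}<Y<12h^6$. The terms in the three lemmas give the following
quotients; Lemma~\ref{lm-22} is covered by the third line.
\[
\begin{array}{l|l|l}
\text{term}&\text{extra condition}&\text{bound for the quotient}\\ \hline
h^5\omega^{19/24}&&\omega^{1/24}\\
h^{11/6}&&h^{-1/24}\\
Y^{4/5+\varepsilon}&&h^{-1/5+6\varepsilon}\\
Y/h&&\omega^{1/4}\\
Y^{1/5}h^2&Y\ge h^3&h^{-3/20}\\
Y^{6/5+\varepsilon}/h&Y<h^3&h^{-3/20+3\varepsilon}\\
Y^{1/5+\varepsilon}h^{1+\varepsilon}&Y<h^3&h^{-1/2+4\varepsilon}
\end{array}
\]
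Taking $\varepsilon=1/100$ completes the proof.
\end{proof}

\section{Proving Theorems \ref{thm-upper} and \ref{thm-asymp}}\label{sec-proofs}

\subsection{The upper bound}

A form of type $(h,Y)$ has $A(f)\ll h^{-1/2}\ln(64/\omega)$. By \eqref{eq-class}
and Theorem~\ref{thm-classes},
\begin{equation}\label{eq-dy1}
\#\{f\in L_4\text{ of type }(h,Y):H(f)\le Q\}\ll Q^{1/2}Y^{3/4}\omega^{1/150}.
\end{equation}
Let $h$ and $Y$ run through the powers of two with $h\ge1$, $1\le Y\le X$ and
$\omega<12$. For each $Y$, the sum of $\omega^{1/150}$ over $h$ is $O(1)$. The
sum of $Y^{3/4}$ is $O(X^{3/4})$. This proves Theorem~\ref{thm-upper}.

\subsection{Averaging over the group}

For $F\in V_4$ with $D(F)\ne0$, put
\[
\psi(F)=\frac{\#\{g\in U:Fg\in\cS\}}{\#\{g\in G:Fg\in\cS\}}.
\]
By Lemma~\ref{lm-normal}, $\psi$ takes finitely many values, all in $[0,1]$. Its
level sets are semialgebraic by the Tarski--Seidenberg theorem. It vanishes
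outside $\cS U$. Since $U=U^{-1}$ and $\nu(U)=1$,
\begin{equation}\label{eq-unity}
\int_G\psi(fg)\,d\nu(g)=1\qquad(D(f)\ne0).
\end{equation}

Integrate \eqref{eq-unity} over the real forms $f$ of type $(h,Y)$ and height at
most $Q$, and substitute $F=fg$. The volume of this set of forms becomes
\[
\int_{F\text{ of type }(h,Y)}\psi(F)\;\nu\{g:H(Fg^{-1})\le Q\}\,dF .
\]
By \eqref{eq-orb} and Lemma~\ref{lm-cell} with $\Omega=U$, this is
$\ll Q^{1/2}Yh^{-3/2}\ln(64/\omega)$. Hence, for all $h,Y,Q>0$,
\begin{equation}\label{eq-dy2}
\mes\{f\in V_4\text{ of type }(h,Y):H(f)\le Q\}\ll Q^{1/2}Y^{3/4}\omega^{1/150}.
\end{equation}
Summing over types, we obtain
\begin{equation}\label{eq-W}
W(Q,X)\ll Q^{1/2}X^{3/4}\qquad(Q,X>0).
\end{equation}

Now let $Q,X\ge1$, and set
\[
E=Q^{1/2}X^{3/4},\qquad h_0=X^{1/6},\qquad Z=h_0^{1/79},
\]
\[
\mathcal{C}=\{f\in V_4:\ X/Z\le|D(f)|\le X,\ h(f)\le Zh_0\}.
\]
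Let $\mu_0$ be Lebesgue measure on $V_4$, and let $\mu_1$ be the counting
measure on the irreducible forms in $L_4$. Both are $\Gamma$-invariant.

A form with $0<|D|\le X$ outside $\mathcal{C}$ has a type with $Y<X/Z$ or
$\omega\ll Z^{-6}$. By \eqref{eq-dy1} and \eqref{eq-dy2}, such forms of height
at most $Q$ have total mass $O(EZ^{-1/25})$ for both measures.

Let $\Psi$ equal $\psi$ on $\mathcal{C}$ and $0$ elsewhere, and put
\[
\Phi_i(g)=\int_{H(f)\le Q}\Psi(fg)\,d\mu_i(f)\qquad(i=0,1).
\]
Since $\mathcal{C}$ is $G$-invariant, \eqref{eq-unity} gives
\begin{equation}\label{eq-diff}
N_4^*(Q,X)-W(Q,X)=\int_G(\Phi_1-\Phi_0)\,d\nu+O(EZ^{-1/25}).
\end{equation}
For $\gamma\in\Gamma$ we have
\begin{equation}\label{eq-unfold}
\Phi_i(\gamma g)=\int_{H(f\gamma^{-1})\le Q}\Psi(fg)\,d\mu_i(f).
\end{equation}
If $\Psi(F)\ne0$, then
\begin{equation}\label{eq-supp}
H(F)\ll Zh_0,\qquad A(F)\ll Zh_0^{-1/2},\qquad
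h(F)^2|D(F)|^{-1/2}\le Z^3h_0^{-1}.
\end{equation}
We cover $G$ by three sets. With $R=Z^5(Q/h_0)^{1/4}$, they are
\[
G_1=\{g:\|g\|>R\},\qquad G_2=\Gamma\{n_xd_tk\in\cF:t>Z^4\},
\]
and $G_0=G\setminus(G_1\cup G_2)$.

\subsubsection{Estimation of the tails}

First we show that
\begin{equation}\label{eq-box}
\int\Psi(fg)\,d\mu_i(f)\ll(Zh_0)^5\qquad(g\in\cF,\ i=0,1).
\end{equation}
For $i=0$ this follows from \eqref{eq-supp}. For $i=1$, write
$g=d_tn_{x/t^2}k$. If $\Psi(fg)\neq0$, then $H(fd_t)\ll Zh_0$, that is,
$|a_j|\ll Zh_0t^{4-2j}$ for $0\le j\le4$. An irreducible form has $a_4\ne0$. So
if this box contains one, all its sides are $\gg1$, and it contains
$O((Zh_0)^5)$ integer points.

Since $G=\Gamma\cF$, formula \eqref{eq-unfold} gives
\[
\int_{G_1}\Phi_i\,d\nu\le\int_{\cF}\int\Psi(fg)\,
\#\{\gamma:H(f\gamma^{-1})\le Q,\ \|\gamma g\|>R\}\,d\mu_i(f)\,d\nu(g).
\]
If $\Psi(fg)\ne0$, then $fg=su$ with $s\in\cS$ and $u\in U$. Hence
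$f\gamma^{-1}=s\,ug^{-1}\gamma^{-1}$. The matrices $ug^{-1}\gamma^{-1}$ lie in
one coset of $\Gamma$ and have norm at least $R/2$. By Lemma~\ref{lm-orbit} and
\eqref{eq-supp}, the number of $\gamma$ is
\[
\ll QZ^3h_0^{-1}R^{-2}=Q^{1/2}h_0^{-1/2}Z^{-7}.
\]
With \eqref{eq-box} and $\nu(\cF)<\infty$, this yields
$\int_{G_1}\Phi_i\,d\nu\ll EZ^{-2}$.

For $G_2$ we unfold in the same way. The number of $\gamma$ is
$O(Q^{1/2}Zh_0^{-1/2})$ by \eqref{eq-class} and \eqref{eq-supp}. The part of
$\cF$ with $t>Z^4$ has measure $O(Z^{-8})$. Hence
$\int_{G_2}\Phi_i\,d\nu\ll EZ^{-2}$ as well.

\subsubsection{Estimation of the main part}

An element of $G_0$ can be written as $\gamma g$ with $\gamma\in\Gamma$ and
$\|g\|\ll Z^4$. By \eqref{eq-supp}, the integrand in \eqref{eq-unfold} is then
supported in a cube $H(f)\le P$ with $P\asymp Z^{17}h_0$. Its nonzero level sets,
intersected with the domain of integration, belong to finitely many fixed
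semialgebraic families with parameters $\gamma,g,Q,X,Z$.
Lemmas~\ref{lm-dav} and~\ref{lm-known}(a) give
\[
|\Phi_1(\gamma g)-\Phi_0(\gamma g)|\ll Z^{68}h_0^4.
\]
Since $\nu(G_0)\ll R^2$, the set $G_0$ contributes
\[
\ll Z^{78}Q^{1/2}h_0^{7/2}=EZ^{-1}
\]
to \eqref{eq-diff}. Altogether $N_4^*(Q,X)-W(Q,X)\ll EZ^{-1/25}$. This is
\eqref{eq-asymp} with $\delta=1/11850$.

\subsection{The volume. Final steps}

For $\xi>0$, let $m_\xi$ be $\xi^{-3/4}$ times Lebesgue measure on
$\{f\in V_4:|D(f)|\le\xi\}$. This measure is $G$-invariant. By homogeneity,
\[
\frac{W(Q,X)}{Q^{1/2}X^{3/4}}=m_\xi\{H\le1\},\qquad\xi=X/Q^6.
\]
By \eqref{eq-W}, uniformly in $\xi$,
\begin{equation}\label{eq-tight}
m_\xi\{H\le\rho\}\ll\rho^{1/2}\qquad(\rho>0).
\end{equation}

On the set $a_4\ne0$ we use the coordinates $(a,t,z_2,z_1,z_0)$ given by
\[
f=a\bigl((x-t)^4+\beta^2z_2(x-t)^2+\beta^3z_1(x-t)+\beta^4z_0\bigr),\qquad
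\beta=\xi^{1/12}|a|^{-1/2}.
\]
The Jacobian matrix is triangular, and its determinant has absolute value
$4a^4\beta^9=4\xi^{3/4}|a|^{-1/2}$. The condition $|D(f)|\le\xi$ becomes
$|D(x^4+z_2x^2+z_1x+z_0)|\le1$.

Let $\varphi\ge0$ be continuous, with compact support in $\{a_4\ne0\}$. On this
support $|a|$, $|a|^{-1}$ and $|t|$ are bounded. As $\xi\to0$, Fatou's lemma and
\eqref{eq-tight}, applied to a function with $\varphi(x^4)>0$, show that
$\kappa_0<\infty$. Clearly $\kappa_0>0$. Dominated convergence now gives
\begin{equation}\label{eq-limit}
\int\varphi\,dm_\xi\ \longrightarrow\
4\kappa_0\iint\varphi\bigl(a(x-t)^4\bigr)\,|a|^{-1/2}\,da\,dt .
\end{equation}

The rotations of $\{a_4\ne0\}$ cover $V_4\setminus\{0\}$. So $m_\xi$ converges
vaguely on $V_4\setminus\{0\}$ to a measure $m_0$, carried by the multiples of
fourth powers of linear forms. The multiples of $y^4$ form a null set, as one
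sees in a rotated chart. Thus $m_0$ is given everywhere by the right side of
\eqref{eq-limit}, and $m_0\{H=1\}=0$. By \eqref{eq-tight}, no mass accumulates
at the origin. Hence
\[
\lim_{\xi\to0}m_\xi\{H\le1\}=m_0\{H\le1\}
=16\kappa_0\int_\R H\bigl((x-t)^4\bigr)^{-1/2}dt .
\]
The substitutions $t\mapsto-t$ and $t\mapsto1/t$ show that the last integral is
four times the integral over $[0,1]$. The latter equals
\[
\int_0^{1/4}dt+\int_{1/4}^{2/3}\frac{dt}{2\sqrt t}
+\int_{2/3}^1\frac{dt}{\sqrt6\,t}=\frac{2+\ln(3/2)}{\sqrt6}-\frac14 .
\]
This gives \eqref{eq-kappa} and completes the proof of
Theorem~\ref{thm-asymp}. The corollary follows from Theorems~\ref{thm-upper}
and~\ref{thm-asymp} with $X=Q^{6-2v}$.

\end{document}
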